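\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{defi}{Definition}[section]
\newtheorem{lem}[defi]{Lemma}
\newtheorem{theo}[defi]{Theorem}
\newtheorem{rem}[defi]{Remark}
\newtheorem{hyp}{Assumption}
\numberwithin{equation}{section}

\newcommand{\dx}{\,\mathrm d}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\LL}{\mathbb L}
\newcommand{\HH}{\mathbb H}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathcal D}
\newcommand{\eps}{\varepsilon}
\newcommand{\hA}{\hat A'}

\title{A short proof of existence, uniqueness and particle convergence\\ for the Adaptive Biasing Force process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Adaptive Biasing Force process solves a stochastic differential equation whose drift contains a conditional expectation given one coordinate. Jourdain, Leli\`evre and Roux proved that this equation is well posed, and estimated the error made on the biasing force by a Nadaraya--Watson particle approximation.

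We give a short proof of both theorems. Well-posedness comes from a contraction in $\LL^1$, and the error estimate from a single Gr\"onwall inequality. No regularized process, compactness argument, weighted Sobolev space or coupling is needed. The proof also gives more: uniqueness holds for every initial law, and the error bound is polynomial instead of exponential in the inverse bandwidth.
\end{abstract}

\section*{Introduction}

A molecular system with potential energy $V$ is described, at unit temperature, by the probability measure proportional to $e^{-V}$. One is often interested in a single slow variable, here the periodic coordinate $x^1$, and in its free energy $A$, defined by requiring the law of $x^1$ to be proportional to $e^{-A}$. The mean force $A'(z)$ is the conditional mean of $\partial_1V$ given $x^1=z$. The adaptive biasing force (ABF) method \cite{DP,HC} estimates this force during the simulation and adds it to the drift, in order to remove the energy barriers along $x^1$. This leads to the equation
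\begin{equation}\label{eq:EDS}
\mathrm dX_t=\Big(-\nabla V(X_t)+\E\big[\partial_1V(X_t)\,\big|\,\{X^1_t\}\big]e_1\Big)\dx t+\sqrt2\dx W_t,
\end{equation}
where $\{X_t^1\}$ is the first coordinate modulo $1$ and $e_1=(1,0,\dots,0)$. Its long-time behavior is analyzed in \cite{LRS}. In a simulation, the conditional expectation is replaced by a kernel estimator built on $N$ particles, with a bandwidth $\eps$ and a constant $\alpha$ added to the kernel.

Jourdain, Leli\`evre and Roux \cite{JLR} proved two theorems about \eqref{eq:EDS}. The first gives existence, uniqueness and regularity. The second bounds the uniform error on the biasing force, averaged over time and randomness, by
\begin{equation}\label{eq:old}
\mathcal O\Big(\alpha+\sqrt\eps+N^{-1/2}e^{K/(\alpha\eps^2)}\Big).
\end{equation}
They obtain uniqueness from variational solutions of the Fokker--Planck equation in weighted Sobolev spaces. They then construct a regularized nonlinear process and prove existence by two successive compactness arguments. Finally, they compare the regularized process with \eqref{eq:EDS} by an energy estimate, and with the particles by a coupling.

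Related equations have been studied in \cite{BJT,BJ}. The closest later work is that of Arnese \cite{Arn}, who proves weak well-posedness and propagation of chaos in total variation for a class of equations on the whole space which includes the ABF dynamics. That proof of convergence also goes through a regularized process, and the rate is logarithmic in $N$. We know of no proof of \eqref{eq:old} other than the original one.

In this paper, we derive both theorems of \cite{JLR} from Duhamel's formula for the heat semigroup (see Theorems \ref{th:wp} and \ref{th:part}). There are two points.
\begin{itemize}
\item The conditional expectation is a singular function of the density, but \emph{its product with the density} is globally Lipschitz in $\LL^1$. Only this product enters Duhamel's formula, so Banach's theorem gives existence and uniqueness together.
\item The estimator sees the empirical measure only through test functions dominated by a translate of the kernel. Averages of translates define a class of test functions \emph{which Duhamel's formula preserves}. On this class the particles can be compared directly with \eqref{eq:EDS}, and the Gr\"onwall constant does not depend on $\alpha$ or $\eps$.
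\end{itemize}

Several ingredients are borrowed. The heat equation for the first marginal is in \cite{LRS,JLR}. The mild formulation, and the use of Girsanov's theorem in Lemma \ref{lem:reg}, are in \cite{JLR}. The cancellation of the denominator behind the first point appears, in entropy form, in a remark of \cite[Section 2.2]{JLR} and in \cite{Arn}; see \cite{Lac} for fixed points in total variation. Comparing an empirical measure with its limit through Duhamel's formula is the semigroup approach to moderate interaction \cite{FLO,ORT,HJMRZ}, which yields polynomial rates for other equations; see \cite{BM} for an entropy method. In those works the empirical measure is smoothed in all variables, whereas the ABF estimator smooths only one. Our class of test functions is designed for this situation.

The results are stated in Section \ref{sec:results}. Section \ref{sec:wp} deals with the nonlinear equation, and Section \ref{sec:part} with the particle system.

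\section*{Notation}

Let $\T=\R/\Z$ and $\D=\T\times\mathcal Y$, where $\mathcal Y=\T^{d-1}$ (the compact case) or $\mathcal Y=\R^{d-1}$ (the non compact case). The proofs are the same in the two cases. Points of $\D$ are written $x=(x^1,y)$. Functions on $\D$ are viewed as periodic functions on $\R^d$, and the law of $X_t$ means the law of its projection on $\D$.

For a finite signed measure $m$ on $\D$ and a bounded function $g$, we write $\langle m,g\rangle=\int g\dx m$, and $m^g$ for the marginal on $\T$ of $gm$. Thus $m^1$ is the first marginal of $m$. Integrable functions are identified with measures, so that
$$u^g(z)=\int_{\mathcal Y}g(z,y)u(z,y)\dx y.$$
Convolution is denoted by $*$ on $\T$ and by $\star$ on $\D$; for two vector fields it includes the scalar product. The $\LL^q$ norm is $\|\cdot\|_q$.

A time horizon $T>0$ is fixed. The letter $K$ stands for constants depending only on $T$, $d$, $V$, and on the data $p_0^1$ and $C_\psi$ introduced below. They never depend on $N$, $\alpha$ or $\eps$.

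Let $G_t$ be the density on $\D$ of $\sqrt2W_t$. It is even and bounded, and Gaussian computations give
\begin{equation}\label{eq:G}
\kappa_t:=\|\nabla G_t\|_1\leq\sqrt{d/t}\quad(t>0),\qquad\qquad\|G^1_t\|_2\leq Kt^{-1/4}\quad(0<t\leq T).
\end{equation}

All quotients are handled by the next lemma, with the convention $0/0=0$.

\begin{lem}\label{lem:quot}
If $|a|\leq Mb$ and $|\tilde a|\leq M\tilde b$ for some $M>0$, then
$$b\,\Big|\frac{\tilde a}{\tilde b}-\frac ab\Big|\leq|\tilde a-a|+M|\tilde b-b|.$$
\end{lem}
\begin{proof}
Let $\rho=a/b$ and $\tilde\rho=\tilde a/\tilde b$. Then $a=\rho b$ and $\tilde a=\tilde\rho\tilde b$, even if a denominator vanishes. Hence $b(\tilde\rho-\rho)=(\tilde a-a)-\tilde\rho(\tilde b-b)$, and $|\tilde\rho|\leq M$.
\end{proof}

\section{Assumptions and main results}\label{sec:results}

\begin{hyp}\label{hyp:V}
The function $V$ is of class $\mathcal C^2$ on $\D$, and its derivatives of order one and two are bounded.
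\end{hyp}

This assumption is in force throughout. We set $F=\partial_1V$ and $M=1+\|\nabla V\|_\infty$, so that the drift of \eqref{eq:EDS} is bounded by $2M$. A progressively measurable version of this drift is understood. The initial condition $X_0$ is independent of $W$, and $P_t$ is the law of $X_t$. The next assumption is needed only for the particle approximation.

\begin{hyp}\label{hyp:init}
The marginal $P_0^1$ has a density $p_0^1\in\LL^2(\T)$, with $p_0^1\geq c$ for some $c>0$.
\end{hyp}

These bounds propagate, because the first marginal follows the heat flow.

\begin{lem}[\cite{LRS,JLR}]\label{lem:heat}
For any solution of \eqref{eq:EDS} and $t>0$, the marginal $P_t^1$ has density $p^1_t=G^1_t*P_0^1$. Under Assumption \ref{hyp:init}, $c\leq p_t^1\leq Kt^{-1/4}$ for $0<t\leq T$.
\end{lem}
\begin{proof}
For a smooth $f$ on $\T$, apply It\^o's formula to $s\mapsto G^1_{t-s}*f(X^1_s)$. The drift is a bounded function of $(s,\{X_s^1\})$ times $\E[F(X_s)|\{X_s^1\}]-F(X_s)$, so it has mean zero. Thus $\E f(X^1_t)=\E[G^1_t*f(X_0^1)]$. The upper bound follows from \eqref{eq:G} and the Cauchy--Schwarz inequality.
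\end{proof}

Let $A'_t$ be the biasing force, that is, $A'_t(\{X_t^1\})=\E[F(X_t)|\{X_t^1\}]$. Its particle approximation is
\begin{equation}\label{eq:est}
\hA_t(z)=\frac{\sum_{n=1}^N\varphi(z-X^1_{t,n})F(X_{t,n})}{\sum_{n=1}^N\varphi(z-X^1_{t,n})}=\frac{\varphi*\mu_t^F}{\varphi*\mu_t^1}(z),\qquad\mu_t=\frac1N\sum_{n=1}^N\delta_{X_{t,n}},
\end{equation}
where the particles solve
\begin{equation}\label{eq:part}
\mathrm dX_{t,n}=\big(-\nabla V(X_{t,n})+\hA_t(X^1_{t,n})e_1\big)\dx t+\sqrt2\dx W^n_t,\qquad1\leq n\leq N.
\end{equation}

\begin{hyp}\label{hyp:iid}
The variables $X_{0,n}$ are independent with law $P_0$. The Brownian motions $W^n$ are independent of each other and of these variables.
\end{hyp}

\begin{hyp}\label{hyp:phi}
The kernel is $\varphi=\alpha+\psi_\eps$, with $0\leq\alpha\leq1$ and $0<\eps<1/2$. Here $\psi_\eps$ is a smooth probability density on $\T$, supported in $[-\eps,\eps]$, with $\|\psi_\eps\|_\infty\leq C_\psi\eps^{-1}$ and $\|\psi'_\eps\|_\infty\leq C_\psi\eps^{-2}$.
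\end{hyp}

Besides It\^o's formula and Girsanov's theorem, we use one classical result on equations with a prescribed drift. It is also used in \cite{JLR}.

\medskip\noindent\textbf{Veretennikov's theorem} (\cite{Ver}, see also \cite{KR})\textbf{.} \emph{If $b:[0,\infty)\times\R^k\to\R^k$ is bounded and Borel, then strong existence, pathwise uniqueness and uniqueness in law hold for $\mathrm dX_t=b(t,X_t)\dx t+\sqrt2\dx W_t$, for any initial condition independent of $W$.}

\medskip Since $|\hA_t|\leq M$, it shows in particular that \eqref{eq:part} is well posed. The main results are the following.

\begin{theo}[Existence, uniqueness and regularity]\label{th:wp}
Under Assumption \ref{hyp:V}, and for every initial law, strong existence, pathwise uniqueness and uniqueness in law hold for \eqref{eq:EDS}. For $s>0$ the law $P_s$ has a density $p_s$, and for all $0<t<T$,
\begin{equation}\label{eq:space}
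p\in\LL^\infty\big((t,T),\LL^2(\D)\big)\cap\LL^2\big((t,T),\HH^1(\D)\big).
\end{equation}
If $P_0$ has a density in $\LL^2(\D)$, then \eqref{eq:space} also holds with $t=0$.
\end{theo}

\begin{theo}[Particle approximation]\label{th:part}
Under Assumptions \ref{hyp:V}--\ref{hyp:phi}, for all $N\geq1$ and $0<t\leq T$,
$$\E\|\hA_t-A'_t\|_{\LL^\infty(\T)}\leq\frac K{\sqrt t}\Big(\alpha+\sqrt\eps+\frac1{\eps^2\sqrt N}\Big).$$
Consequently,
$$\E\int_0^T\|\hA_t-A'_t\|_{\LL^\infty(\T)}\dx t\leq K\Big(\alpha+\sqrt\eps+\frac1{\eps^2\sqrt N}\Big).$$
\end{theo}

These statements contain the two theorems of \cite[Section 1]{JLR}. For uniqueness and for the particle approximation, it is assumed there that $p_0^1\geq c$ and $\int p_0^2w<\infty$, where $w=1$ in the compact case, and $w=(1+|y|^2)^\ell$ with $\ell>(d-1)/2$ in the non compact case (a moment condition is then added). This implies $p_0\in\LL^2(\D)$. It also implies Assumption \ref{hyp:init}, because
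$$p_0^1(z)^2\leq\int_{\mathcal Y}w^{-1}\dx y\int_{\mathcal Y}p_0(z,y)^2w\dx y.$$
Finally $\eps^{-2}\leq e^{1/(\alpha\eps^2)}$ for $0<\alpha\leq1$, which gives \eqref{eq:old}.

\begin{rem}
With $\eps=N^{-1/5}$ and $\alpha\leq N^{-1/10}$, the error is $\mathcal O(N^{-1/10})$ in every dimension, whereas \eqref{eq:old} gives only a logarithmic rate. We have not tried to optimize the exponents. The value $\alpha=0$, used in the simulations of \cite{JLR}, is allowed. The auxiliary results of \cite{JLR} on the regularized process are not needed, and we do not reprove them.
\end{rem}

\section{Regularity, existence and uniqueness}\label{sec:wp}

In this section we prove Theorem \ref{th:wp}, and then show that the biasing force is H\"older continuous.

\subsection{Densities of processes with bounded drift}

Let $X_t=X_0+\int_0^tb_s\dx s+\sqrt2W_t$, where $b$ is any progressively measurable process with $|b|\leq2M$.

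\begin{lem}\label{lem:mild}
For $t>0$ and $f$ bounded and continuous on $\D$,
\begin{equation}\label{eq:ito}
f(X_t)=G_t\star f(X_0)+\int_0^tb_s\cdot(\nabla G_{t-s}\star f)(X_s)\dx s+\sqrt2\int_0^t(\nabla G_{t-s}\star f)(X_s)\cdot\mathrm dW_s,
\end{equation}
and the stochastic integral is the terminal value of a bounded martingale. Moreover $X_t$ has a density $p_t$. If $b_s=\beta_s(X_s)$ for a deterministic function $\beta$, then
\begin{equation}\label{eq:mild}
p_t=G_t\star P_0-\int_0^t\nabla G_{t-s}\star(\beta_sp_s)\dx s.
\end{equation}
\end{lem}
\begin{proof}
Apply It\^o's formula to $s\mapsto G_{t-s}\star f(X_s)$ on $[0,r]$, with $r<t$. Since $|\nabla G_{t-s}\star f|\leq\kappa_{t-s}\|f\|_\infty$, every term other than the stochastic integral is bounded uniformly in $r$ and converges as $r\to t$. The same is then true of the stochastic integral, which proves \eqref{eq:ito}. Take expectations and use Fubini's theorem. As $\nabla G$ is odd, the law of $X_t$ has density
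$$p_t(x)=G_t\star P_0(x)-\int_0^t\E\big[b_s\cdot\nabla G_{t-s}(x-X_s)\big]\dx s,$$
which is \eqref{eq:mild} when $b_s=\beta_s(X_s)$.
\end{proof}

\begin{lem}\label{lem:reg}
The densities $p$ satisfy \eqref{eq:space} for $t>0$, and also for $t=0$ if $P_0$ has a density in $\LL^2(\D)$.
\end{lem}
\begin{proof}
Let $t>0$ and $Z=\exp\big(-\frac1{\sqrt2}\int_0^tb_s\cdot\mathrm dW_s-\frac14\int_0^t|b_s|^2\dx s\big)$. Then $\E[Z^{-1}]\leq e^{2M^2t}$. By Girsanov's theorem, $X_t$ has density $G_t\star P_0$ under $Z\,\mathbb P$. Hence, for $f\in\LL^2(\D)$,
$$\big(\E|f(X_t)|\big)^2\leq\E[Z^{-1}]\,\E[Zf(X_t)^2]\leq e^{2M^2t}\|G_t\|_\infty\|f\|_2^2,$$
so $p_t\in\LL^2(\D)$.

Now let $t\geq0$ be any time such that $p_t\in\LL^2(\D)$. For $\delta>0$, set $u_s=G_\delta\star p_s$ and $j_s(x)=\E[b_sG_\delta(x-X_s)]$. For fixed $\delta$, both are bounded in $\HH^2(\D)$ uniformly in $s$. It\^o's formula for $G_\delta(x-X_s)$ gives $\partial_su=\Delta u-\operatorname{div}j$, and $|j|\leq2Mu$ because $G_\delta\geq0$. Therefore, for almost every $s$,
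$$\frac{\mathrm d}{\mathrm ds}\|u_s\|_2^2=-2\|\nabla u_s\|_2^2+2\int_\D j_s\cdot\nabla u_s\leq-\|\nabla u_s\|_2^2+4M^2\|u_s\|_2^2.$$
It follows that $\|u_r\|_2^2+\int_t^r\|\nabla u_s\|_2^2\dx s\leq e^{4M^2T}\|p_t\|_2^2$ for $t\leq r\leq T$. This bound does not depend on $\delta$, and $u_s\to p_s$ in $\LL^1$ as $\delta\to0$. We conclude by lower semicontinuity of the norms.
\end{proof}

\subsection{Existence and uniqueness for the nonlinear process}

For $u\in\LL^1(\D)$, not necessarily nonnegative, define
$$B[u]=\frac{u^F}{|u|^1},\qquad\beta[u](x)=-\nabla V(x)+B[u](x^1)e_1.$$
Then $|\beta[u]|\leq2M$. If $X_t$ has density $p_t$, then $B[p_t](X_t^1)=\E[F(X_t)|\{X_t^1\}]$ almost surely.

\begin{lem}\label{lem:lip}
For $u,v\in\LL^1(\D)$, one has $\|\beta[u]u-\beta[v]v\|_1\leq4M\|u-v\|_1$.
\end{lem}
\begin{proof}
Write $\beta[u]u-\beta[v]v=\beta[u](u-v)+(B[u]-B[v])\,v\,e_1$. The first term has norm at most $2M\|u-v\|_1$. So does the second, since Lemma \ref{lem:quot} gives
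$$|v|^1\,\big|B[u]-B[v]\big|\leq|u^F-v^F|+M\big||u|^1-|v|^1\big|\leq2M\,|u-v|^1.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:wp}]
Let $\mathcal E=\LL^1\big((0,\infty)\times\D,\,e^{-\lambda t}\dx t\dx x\big)$. For a vector field $j$ with components in $\mathcal E$, set
$$\Gamma(j)_t=G_t\star P_0-\int_0^t\nabla G_{t-s}\star j_s\dx s.$$
By \eqref{eq:G} and Young's inequality, $\Gamma$ takes values in $\mathcal E$ and is Lipschitz with constant $\int_0^\infty e^{-\lambda r}\kappa_r\dx r\leq\sqrt{\pi d/\lambda}$. Choose $\lambda$ such that $4M\sqrt{\pi d/\lambda}<1$. By Lemma \ref{lem:lip}, the map $v\mapsto\Gamma(\beta[v]v)$ is a contraction of $\mathcal E$. Let $u$ be its fixed point, and let $\beta_t(x)$ be a Borel version of $\beta[u_t](x)$ bounded by $2M$. We claim that \eqref{eq:EDS} has the same solutions as
\begin{equation}\label{eq:lin}
\mathrm dX_t=\beta_t(X_t)\dx t+\sqrt2\dx W_t.
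\end{equation}

Suppose that $X$ solves \eqref{eq:EDS}. By Lemma \ref{lem:mild}, it has densities $p_t$. Its drift is therefore $\beta[p_t](X_t)$, and \eqref{eq:mild} reads $p=\Gamma(\beta[p]p)$. Hence $p=u$ in $\mathcal E$, and $X$ solves \eqref{eq:lin}.

Suppose that $X$ solves \eqref{eq:lin}. By \eqref{eq:mild}, its density $p$ is a fixed point of $v\mapsto\Gamma(\beta v)$. This map is also a contraction, and $u$ is a fixed point of it. Hence $p=u$ in $\mathcal E$, so that $\beta_t(X_t)=\beta[p_t](X_t)$ almost surely for almost every $t$, and $X$ solves \eqref{eq:EDS}.

Existence and uniqueness now follow from Veretennikov's theorem for \eqref{eq:lin}, and \eqref{eq:space} from Lemma \ref{lem:reg}.
\end{proof}

\subsection{Regularity of the biasing force}

From now on $p$ is the density of the solution of \eqref{eq:EDS}, and Assumption \ref{hyp:init} holds.

\begin{lem}\label{lem:holder}
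For $0<t\leq T$ and $g\in\{1,F\}$, the function $p_t^g$ has a continuous version, and
$$|p_t^g(z+h)-p_t^g(z)|\leq K\sqrt{|h|/t}\qquad(z\in\T,\ |h|\leq1).$$
\end{lem}
\begin{proof}
We use the norm $\|u\|_*=\|\,|u|^1\|_{\LL^\infty(\T)}$, which satisfies $\|k\star u\|_*\leq\|k\|_1\|u\|_*$. By Lemma \ref{lem:heat},
$$\|G_s\star P_0\|_*=\|p_s\|_*=\|p^1_s\|_\infty\leq Ks^{-1/4}.$$
Let $D_hu(x)=u(x+he_1)-u(x)$. Then $\|D_hG_r\|_1\leq\min(2,|h|\kappa_r)\leq K|h|^{1/2}r^{-1/4}$. In \eqref{eq:mild}, write
$$D_hG_t=D_hG_{t/2}\star G_{t/2},\qquad D_h\nabla G_r=D_hG_{r/2}\star\nabla G_{r/2}.$$
This gives
$$\|D_hp_t\|_*\leq K|h|^{1/2}\Big(t^{-1/2}+\int_0^t(t-s)^{-3/4}s^{-1/4}\dx s\Big)\leq K\sqrt{|h|/t}.$$
Since $g$ is bounded and Lipschitz,
$$\|D_hp_t^g\|_\infty\leq\|g\|_\infty\|D_hp_t\|_*+|h|\,\|\partial_1g\|_\infty\|p_t\|_*\leq K\sqrt{|h|/t}.$$
The averages $k\int_z^{z+1/k}p_t^g$ therefore converge uniformly, as $k\to\infty$, to the required version.
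\end{proof}

We always use these versions, which are Borel in $(t,z)$. For $t>0$, the force $A'_t=p_t^F/p_t^1$ and the drift $\beta_t=-\nabla V+A'_te_1$ are then continuous in space, and bounded by $M$ and $2M$ respectively.

\section{Convergence of the interacting particle system}\label{sec:part}

In this section we prove Theorem \ref{th:part}, under Assumptions \ref{hyp:V}--\ref{hyp:phi}. Here $\|\cdot\|_\infty$ is the supremum over all points, and $\hat\beta_t=-\nabla V+\hA_te_1$ is the drift of the particles.

\subsection{Reduction to linear observables}

The error on the force is controlled by
$$R_t=\|\psi_\eps*(\mu_t-p_t)^1\|_\infty+\|\psi_\eps*(\mu_t-p_t)^F\|_\infty.$$

\begin{lem}\label{lem:force}
For $0<t\leq T$,
\begin{align}
\|\hA_t-A'_t\|_\infty&\leq K\big(\alpha+\sqrt{\eps/t}+R_t\big),\label{eq:force1}\\
\|\hA_t-A'_t\|_\infty\,\|\psi_\eps*\mu_t^1\|_\infty&\leq Kt^{-1/4}\big(\alpha+\sqrt{\eps/t}+R_t\big).\label{eq:force2}
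\end{align}
\end{lem}
\begin{proof}
Lemma \ref{lem:quot} and the bound $p_t^1\geq c$ give
$$c\,|\hA_t-A'_t|\leq|\varphi*\mu_t^F-p_t^F|+M|\varphi*\mu_t^1-p_t^1|.$$
For $g\in\{1,F\}$,
$$\varphi*\mu^g_t-p^g_t=\alpha\langle\mu_t,g\rangle+(\psi_\eps*p^g_t-p^g_t)+\psi_\eps*(\mu_t-p_t)^g,$$
and the middle term is at most $K\sqrt{\eps/t}$ in absolute value, by Lemma \ref{lem:holder}. This proves \eqref{eq:force1}.

Next, $\|\psi_\eps*\mu_t^1\|_\infty\leq Kt^{-1/4}+R_t$ by Lemma \ref{lem:heat}. To obtain \eqref{eq:force2}, multiply the first term by the bound \eqref{eq:force1}, and the second by the bound $\|\hA_t-A'_t\|_\infty\leq2M$.
\end{proof}

\subsection{A stable class of test functions}

\begin{defi}
A deterministic family $f=(f_z)_{z\in\T}$ of functions on $\D$ is \emph{admissible} if
\begin{itemize}
\item $f_z(x)$ and $\partial_zf_z(x)$ are continuous in $(z,x)$, and $|\partial_zf_z(x)|\leq C_\psi\eps^{-2}$;
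\item there is a probability measure $\nu$ on $\T$ such that $|f_z(x)|\leq(\nu*\psi_\eps)(z-x^1)$ for all $z$ and $x$.
\end{itemize}
For a finite signed measure $m$ on $\D$, we set $\|m\|_f=\sup_{z\in\T}|\langle m,f_z\rangle|$.
\end{defi}

The families $\psi_\eps(z-x^1)$ and $\psi_\eps(z-x^1)F(x)/M$, which define $R_t$, are admissible with $\nu=\delta_0$. Every admissible family is bounded by $C_\psi/\eps$ and satisfies
\begin{equation}\label{eq:mass}
\langle\mu_t,|f_z|\rangle\leq(\nu*\psi_\eps*\mu_t^1)(z)\leq\|\psi_\eps*\mu_t^1\|_\infty.
\end{equation}

\begin{lem}\label{lem:stable}
Let $f$ be admissible, let $r>0$, and let $\gamma:\D\to\R^d$ be deterministic and continuous, with $|\gamma|\leq1$. Then $\tilde f_z=\kappa_r^{-1}\gamma\cdot(\nabla G_r\star f_z)$ is admissible.
\end{lem}
\begin{proof}
The function $k=|\nabla G_r|/\kappa_r$ is an even probability density on $\D$. The first condition passes to $\tilde f$ by dominated convergence, with $|\partial_z\tilde f_z|\leq k\star|\partial_zf_z|\leq C_\psi\eps^{-2}$. For the second,
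$$|\tilde f_z(x)|\leq(k\star|f_z|)(x)\leq(k^1*\nu*\psi_\eps)(z-x^1),$$
and $k^1*\nu$ is a probability measure.
\end{proof}

We now bound the noise in Duhamel's formula. For $f$ bounded and continuous on $\D$, let $\zeta_t(f)=\frac1N\sum_{n=1}^N\zeta_{t,n}(f)$, where
\begin{equation}\label{eq:zeta}
\zeta_{t,n}(f)=f(X_{t,n})-\langle P_0,G_t\star f\rangle-\int_0^t\big(\hat\beta_s\cdot(\nabla G_{t-s}\star f)\big)(X_{s,n})\dx s.
\end{equation}

\begin{lem}\label{lem:noise}
For every admissible family $f$ and $0<t\leq T$, one has $\E\sup_z|\zeta_t(f_z)|\leq K\eps^{-2}N^{-1/2}$.
\end{lem}
\begin{proof}
First let $f$ be a single bounded continuous function. From \eqref{eq:zeta} and \eqref{eq:G}, we get $|\zeta_{t,n}(f)|\leq K\|f\|_\infty$. On the other hand, by \eqref{eq:ito},
$$\zeta_{t,n}(f)=\big[G_t\star f(X_{0,n})-\langle P_0,G_t\star f\rangle\big]+\sqrt2\int_0^t(\nabla G_{t-s}\star f)(X_{s,n})\cdot\mathrm dW^n_s.$$
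The terms in square brackets are independent, centered and measurable at time $0$. The stochastic integrals come from bounded martingales started at $0$ and driven by independent Brownian motions. The variables $\zeta_{t,n}(f)$ are therefore pairwise orthogonal in $\LL^2$, and
$$\E|\zeta_t(f)|\leq K\|f\|_\infty N^{-1/2}.$$

Now let $f$ be an admissible family. Formula \eqref{eq:zeta} contains no stochastic integral. By dominated convergence, $z\mapsto\zeta_t(f_z)$ is of class $\mathcal C^1$, with derivative $\zeta_t(\partial_zf_z)$. Thus
$$\E\sup_z|\zeta_t(f_z)|\leq\E|\zeta_t(f_0)|+\int_0^1\E|\zeta_t(\partial_zf_z)|\dx z\leq K\eps^{-2}N^{-1/2}.\qedhere$$
\end{proof}

\subsection{Rate of convergence}

\begin{proof}[Proof of Theorem \ref{th:part}]
Set $\theta=\alpha+\sqrt\eps+\eps^{-2}N^{-1/2}$. For $\lambda>0$, to be chosen below, let
$$S=\sup\Big\{t^{1/4}e^{-\lambda t}\,\E\|\mu_t-p_t\|_f\ :\ 0<t\leq T,\ f\text{ admissible}\Big\}.$$
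Then $S\leq2T^{1/4}C_\psi/\eps<\infty$, and
\begin{equation}\label{eq:RS}
\E R_s\leq(1+M)\,S\,s^{-1/4}e^{\lambda s}\qquad(0<s\leq T).
\end{equation}

Fix an admissible family $f$. Average \eqref{eq:zeta} over $n$, and subtract the expectation of \eqref{eq:ito} for the nonlinear process. Since $\hat\beta_s-\beta_s=(\hA_s-A'_s)e_1$, we obtain
\begin{align*}
\langle\mu_t-p_t,f_z\rangle=\zeta_t(f_z)&+\int_0^t\big\langle\mu_s-p_s,\ \beta_s\cdot(\nabla G_{t-s}\star f_z)\big\rangle\dx s\\
&+\int_0^t\big\langle\mu_s,\ (\hA_s-A'_s)\,(\partial_1G_{t-s}\star f_z)\big\rangle\dx s.
\end{align*}
We take the supremum of the absolute value over $z$, and then the expectation, in each of the three terms.
\begin{itemize}
\item The first term contributes at most $K\theta$, by Lemma \ref{lem:noise}.
\item By Lemma \ref{lem:stable} with $\gamma=\beta_s/(2M)$, the test function in the first integral is $2M\kappa_{t-s}$ times an admissible family. The integrand thus contributes at most $K(t-s)^{-1/2}Ss^{-1/4}e^{\lambda s}$.
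\item By Lemma \ref{lem:stable} with $\gamma=e_1$, followed by \eqref{eq:mass} and \eqref{eq:force2}, the integrand of the second integral is bounded, for every $z$, by
$$\kappa_{t-s}\|\hA_s-A'_s\|_\infty\|\psi_\eps*\mu_s^1\|_\infty\leq K(t-s)^{-1/2}s^{-1/4}\big(\alpha+\sqrt{\eps/s}+R_s\big).$$
\end{itemize}
Using \eqref{eq:RS} and $s\leq T$, we find, with $K$ independent of $\lambda$ and $f$,
$$\E\|\mu_t-p_t\|_f\leq K\theta+K\int_0^t(t-s)^{-1/2}\big(\theta s^{-3/4}+Ss^{-1/2}e^{\lambda s}\big)\dx s.$$
Multiply by $t^{1/4}e^{-\lambda t}$, and use $e^{-\lambda(t-s)}\leq\lambda^{-1/4}(t-s)^{-1/4}$ in the last term. The quantity
$$t^{1/4}\int_0^t(t-s)^{-1/2}s^{-3/4}\dx s=t^{1/4}\int_0^t(t-s)^{-3/4}s^{-1/2}\dx s$$
is finite and does not depend on $t$. Taking the supremum over $t$ and $f$ therefore gives
$$S\leq K\theta+K\lambda^{-1/4}S.$$
Choose $\lambda=(2K)^4$, which does not depend on $N$, $\alpha$ or $\eps$. Since $S$ is finite, $S\leq2K\theta$. By \eqref{eq:force1} and \eqref{eq:RS}, $\E\|\hA_t-A'_t\|_{\LL^\infty(\T)}\leq K\theta t^{-1/2}$. This is the first assertion, and the second follows by integrating over $(0,T)$.
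\end{proof}

\end{document}
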